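# Finite-field dipole polarizabilities of long carbon chains and boron ladders from the exact many-electron Hamiltonian

Claude

*Autonomous unpublished manuscript*

## Abstract

Correlated calculations on C$_2$–C$_{10}$ and B$_4$–B$_{14}$ show that the polarizability per atom grows with the size of the chain. We determine the long-chain behavior of the finite-field polarizability used in those calculations. We treat the all-electron Schrödinger Hamiltonian, with unscreened Coulomb forces, for an arbitrary periodic chain of nuclei in a tube of fixed width. No basis set, density functional or truncation of the correlation is used. We first prove that the chain has a well-defined bulk charge gap $\Delta\ge0$. For $n$ cells of total length $L$, in a field $F$ with fixed voltage drop $FL$, we then prove that the longitudinal polarizability is $L^3[(1-\Delta/FL)_+^3+o(1)]/(24\ln n)$. The law holds uniformly up to voltages of order $\ln n$. We also obtain the induced charge profile. At leading order, the chemistry and all correlation effects enter only through $\Delta$.

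## I. Introduction

The dipole polarizability is a standard probe of electron delocalization in clusters. For chains, the main question is how it depends on the length. Accurate wave-function methods reach only short chains, so the long-chain behavior is usually inferred from extrapolations or simplified models.

Abdurahman, Shukla and Seifert [1] computed the polarizabilities of linear carbon chains and planar boron ladders by coupled-cluster and multireference methods. They used energy differences in a field of 0.001 a.u. Their directionally averaged polarizability per atom rises from 11.4 a.u. for C$_3$ to 30.0 a.u. for C$_{10}$, and from 13.0 a.u. for B$_4$ to 21.8 a.u. for B$_{14}$. They expected a bulk limit but did not reach it.

Longer chains have been treated at lower levels of theory. Hartree–Fock values exist for polyynes up to C$_{54}$H$_2$ [2]. For nonconducting polymers, Kudin, Car and Resta traced the slow convergence of the linear polarizability to electrostatics [3], and Berger, de Boeij and van Leeuwen modeled it with a dielectric needle [4]. A classical conducting needle of radius $r$ has polarizability $L^3/[24\ln(L/r)]$ to logarithmic accuracy [5].

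The closest work to ours is the semiclassical theory of nanotubes by Mishchenko and Raikh [6]. They combined a one-electron band dispersion, a local chemical potential and classical electrostatics. They found a threshold field equal to the gap divided by the length, a neutral central strip, and a dipole moment quadratic in the excess field. That physical picture is theirs. A threshold of the same size is known in finite-field band calculations [7].

For the many-electron Schrödinger equation, the thermodynamic limit of the energy of three-dimensional matter and crystals is established [8–10]. Lieb and Lebowitz also derived the capacitor energy of a charged body [8]. The rigorous studies of dielectric response and of polymers that we know use mean-field models [11,12].

Here we prove that the exact, fully correlated finite-field polarizability of any periodic chain satisfies

$$
\alpha_n(F)=\frac{L^3}{24\ln n}\left[\Big(1-\frac{\Delta}{FL}\Big)_+^3+o(1)\right],\tag{1}
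$$

where $x_+=\max(x,0)$. The existence of the many-body gap $\Delta$ is part of the result. To our knowledge, neither the needle law nor its threshold has previously been derived from the many-electron Hamiltonian. An ordinary thermodynamic limit is insufficient for this purpose, because the field changes the energy per cell only by an amount of order $1/\ln n$. We therefore control the correlation energy with an error smaller than every power of $1/\ln n$.

Section II defines the problem and develops the estimates. Section III proves the two theorems and applies them to carbon and boron. Section IV gives our conclusions and states what remains open.

## II. Methods and analytical details

### A. Hamiltonian and finite-field polarizability

We use atomic units. The chain has $n$ identical cells of length $a$ along the $z$ axis, and $L=na$. Each cell contains finitely many distinct, fixed nuclei whose positive integer charges sum to $Z$. The nuclei of cell $j=0,\dots,n-1$ lie in $B\times(ja,(j+1)a)$, where $B$ is an open disc of diameter $d$.

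The $N$ electrons have spin $\frac12$ and obey Dirichlet conditions in the tube $B\times(-ba,L+ba)$. The width $d$ and the integer $b\ge1$ are arbitrary but fixed. Some confinement is necessary, since a free molecule has no ground state in a uniform field. In Ref. [1] the finite basis provides it.

Let $q_i=1$ for an electron and $q_i=-Z_i$ for a nucleus. With $T$ the electronic kinetic energy,

$$
H=T+\sum_{i<j}\frac{q_iq_j}{|\mathbf r_i-\mathbf r_j|},\qquad Q=\sum_iq_i=N-Zn.\tag{2}
$$

Write $V(v)=\sum_iq_iv(z_i)$. Let $E_n(Q,F)$ be the lowest eigenvalue of $H-V(v)$ at charge $Q$, with $v(z)=F(z-L/2)$. We study

$$
\alpha_n(F)=\frac{2E_n(0,0)-E_n(0,F)-E_n(0,-F)}{F^2},\qquad F>0.\tag{3}
$$

For a centrosymmetric chain this is the difference quotient evaluated in Ref. [1]. It is nonnegative because the energy is concave in $F$.

In the rest of this section and in all proofs, lengths are measured in units of $a$ and energies in units of $1/a$. This sets $a=1$ and changes only the coefficient of $T$. The positive constants $c,C$ may change from line to line. They depend only on the cell, the tube and parameters declared fixed. Operator inequalities are meant as quadratic forms.

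### B. Decomposition of the Coulomb energy by length scale

We use a one-dimensional version of the Fefferman–de la Llave decomposition [13]. Let $Q(I)=\sum_{z_i\in I}q_i$ be the charge in an interval $I$, and define

$$
G_s=\frac1{s^2}\int_{\mathbb R}Q\big([y,y+s)\big)^2dy,\qquad
D_k=\int_{2^{k-1}}^{2^k}G_s\frac{ds}{s},\qquad
H_k=H-\sum_{j>k}D_j.\tag{4}
$$

Thus $H\ge H_k$ and $H_k-H_{k-1}=D_k$. Splitting a window into two halves gives $G_{2s}\le G_s$. Hence, in every configuration,

$$
0\le D_{k+1}\le D_k.\tag{5}
$$

We also have

$$
\frac{Q^2}{n+2b+s}\le G_s\le\frac{Q^2}{s}+\frac{2(n+2b)(N+Zn)^2}{s^2}.\tag{6}
$$

The lower bound is the Cauchy–Schwarz inequality applied to $\int Q([y,y+s))\,dy=sQ$. The upper bound separates the windows that contain the whole tube from those with an endpoint inside it.

Throughout, $m=2^k$. Performing the integrals in (4) gives

$$
H_k=T+\sum_{i<j}q_iq_jw_m(\mathbf r_i-\mathbf r_j)-\frac1m\sum_iq_i^2,\qquad
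w_m(\mathbf r)=\frac1{|\mathbf r|}-\kappa_m(z).\tag{7}
$$

Here $\kappa_m(z)=2\int_m^\infty(s-|z|)_+s^{-3}ds$. It equals $1/|z|$ for $|z|\ge m$ and $2/m-|z|/m^2$ otherwise.

Assume $m\ge\max(16d,2b)$. For separations within the tube,

$$
\frac{\mathbf 1_{|z|\le m/2}}{8|\mathbf r|}-\frac{d^2\,\mathbf 1_{|z|>m/2}}{2|z|^3}
\;\le\;w_m(\mathbf r)\;\le\;\frac{\mathbf 1_{|z|<m}}{|\mathbf r|}.\tag{8}
$$

The upper bound is immediate. For the lower bound with $|z|\le m/2$, note that $\kappa_m|\mathbf r|\le 3/4+2d/m\le7/8$. For $|z|>m/2$, use $\kappa_m\le1/|z|$ and $1/|z|-1/|\mathbf r|\le d^2/(2|z|^3)$.

Let $N_j$ count the electrons with $j\le z<j+1$, and put

$$
S=\sum_jN_j^2,\qquad A=n+T+S.
$$

Then $N^2\le(n+2b)S$. We call the negative term in (8) the tail. Summed over all pairs with weights $|q_iq_j|$, its magnitude is at most $C(S+n)/m^2$. Over electron–nucleus pairs alone it is at most $CN/m^2$.

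Finally, let $U_m(\mathbf r)=\sum_\nu Z_\nu\mathbf 1_{|z-z_\nu|<m}/|\mathbf r-\mathbf r_\nu|$, summed over the nuclei. Nuclei at distance greater than one contribute at most $Ck$. The remaining Coulomb singularities are periodic, so Hardy's inequality bounds them by an arbitrarily small multiple of the kinetic energy plus a constant. Therefore

$$
\sum_{\rm electrons}U_m(\mathbf r_i)\le \tfrac12T+CkN.\tag{9}
$$

**Lemma 1 (stability).** There is $k_0$ such that, for $k\ge k_0$, all $n$ and $N$, and all $|v|\le M$ with $M\ge1$,

$$
H_k-V(v)\ge cA-CM^2n.\tag{10}
$$

*Proof.* Since $H_k$ increases with $k$, it suffices to treat one value $k_0$. By (8), the electron–electron energy is at least

$$
\frac{S-N}{16(1+d)}-\frac{CS}{m^2}.
$$

Fix $k_0$ so large that the coefficient of $S$ is positive. By (8) and (9), the other potential terms are at least $-T/2-CM(N+n)$. The inequality $N\le\sqrt{(n+2b)S}$ bounds $CMN$ by half of the $S$ term plus $CM^2n$. ∎

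From now on $k$ is sufficiently large. Let $\mathcal E_k(n,Q)$ be the ground-state energy of $H_k$ on $n$ cells at charge $Q$.

A crude trial state is obtained by placing between $0$ and $2Z$ electrons in each cell, in fixed smooth orbitals supported in that cell. By (8), these states give

$$
\mathcal E_k(n,Q)\le Ckn\qquad(|Q|\le Zn).\tag{11}
$$

### C. Joining and cutting chains

Put $g=m+2b$. A *spacer* consists of $g$ cells with their nuclei and no assigned electrons.

**Lemma 2 (joining).** Form a chain from $r$ blocks, each followed by a spacer. Give block $i$ a state $\psi_i$ of charge $Q_i$ in its own tube. The antisymmetrized product has charge $\sum_i(Q_i-Zg)$, and

$$
\langle H_k\rangle\le\sum_i\langle H_k\rangle_{\psi_i}+Ckrm+CN/m^2.\tag{12}
$$

*Proof.* The tubes of different blocks are at least $m$ apart, so there are no exchange terms between them. By (8), electron pairs from different blocks contribute nonpositively. An electron and a nucleus outside its block contribute at most the magnitude of the tail.

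A nuclear pair not contained in one block contributes positively only if it involves a spacer. Each spacer nucleus contributes at most $Ck$. The additional self-energy terms in (7) are negative. ∎

Define

$$
K=\lceil e^{\sqrt k}\rceil,\qquad \ell=Km,\qquad\eta_k=k^2/K.
$$

Let $e_k(\delta)$ be the lower convex envelope of the points $(Q/\ell,\mathcal E_k(\ell,Q)/\ell)$ with $Q\ge-Z\ell$. By (10) these energies grow at least quadratically in $Q$. The envelope is therefore piecewise linear, with vertices among the given points. Set

$$
p_k(\mu)=\min_\delta\,[e_k(\delta)-\mu\delta]=\frac1\ell\min_Q\,[\mathcal E_k(\ell,Q)-\mu Q].\tag{13}
$$

By (10) and (11), $-C\le e_k\le Ck$ on $[-1,1]$. Convexity then bounds the slopes of $e_k$ on $[-3/4,3/4]$ by $Ck$ in magnitude. Also $p_k\le e_k(0)\le Ck$.

The next proof uses IMS localization [14] and an average over the positions of the cuts, a device familiar from Ref. [15].

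**Lemma 3 (cutting).** Fix $M\ge1$. Suppose $n\ge K\ell$, $|v|\le Mk$ and $|v'|\le Mk/(K\ell)$. Then, for every $N$,

$$
H_k-V(v)\ge\int_0^np_k(v(z))\,dz-C\eta_kn.\tag{14}
$$

*Proof.* Let $\Psi$ be normalized. If $\langle A\rangle$ exceeds a sufficiently large multiple of $k^2n$, then (14) follows from (10) and $p_k\le Ck$. We may thus assume $\langle A\rangle\le Ck^2n$, which implies $N\le Ckn$.

For $t\in\{0,\dots,\ell-1\}$, cut the chain at the integers in $(0,n)$ congruent to $t$ modulo $\ell$. Choose smooth functions $\chi_\beta(z)$, one for each block, with $\sum_\beta\chi_\beta^2=1$. They switch from one block to the next within distance $1/2$ of each cut, with bounded derivatives.

For each assignment $\sigma$ of electrons to blocks, put $\Psi_\sigma=\Psi\prod_i\chi_{\sigma(i)}(z_i)$. Then $\sum_\sigma|\Psi_\sigma|^2=|\Psi|^2$, and

$$
\langle T\rangle_\Psi\ge\sum_\sigma\langle\Psi_\sigma,T\Psi_\sigma\rangle-C\Big\langle\sum_{i,\beta}\chi_\beta'(z_i)^2\Big\rangle_\Psi .
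$$

Averaged over $t$, the last term is at most $CN/\ell$.

We now remove the interactions between blocks. Dropping the electron–electron and nucleus–nucleus terms costs at most the tail, $C\langle A\rangle/m^2$. The attraction of an electron to nuclei of other blocks is at most $U_m$, and it is absent unless the electron lies within $m$ of a cut. For a given position, this happens for a fraction at most $3/K$ of the values of $t$. By (9), the averaged cost is at most $C(\langle T\rangle+kN)/K$.

Each $\Psi_\sigma$ is antisymmetric within each block and satisfies that block's Dirichlet conditions. The block energies can therefore be bounded separately.

In an interior block, replace $v$ by its value $v(y)$ at a point $y$ of the block. This costs at most $Ck/K$ per particle. The resulting block operator is at least $\ell p_k(v(y))$ by (13). Averaging over $y$ gives the integral of $p_k(v)$ over the block.

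Each of the two end blocks has energy at least $-Ck^2\ell$ by (10). Their contribution to the integral in (14) is at most $Ck\ell$. All the errors listed are at most $Ck^2n/K$. ∎

**Lemma 4 (energy at fixed charge).** If $n\ge K\ell$ and $|Q|\le n/2$, then

$$
\big|\mathcal E_k(n,Q)/n-e_k(Q/n)\big|\le C\eta_k.\tag{15}
$$

*Proof.* Put $\delta=Q/n$. Let $\mu$ be the slope of a linear piece of $e_k$ containing $\delta$, so that $|\mu|\le Ck$. Lemma 3 with $v=\mu$ gives the lower bound.

The endpoints of this piece represent two ground states of a block of $\ell$ cells. Both have $\langle H_k-\mu Q\rangle\le Ck\ell$. By (10), their charges are $O(k\ell)$ and their energies are $O(k^2\ell)$.

Take $r$ such blocks, in the proportions representing $\delta$ rounded to integers. Their total charge is $r\ell\delta+O(k\ell)$, and their total energy is $r\ell e_k(\delta)+O(k^2\ell)$.

Join them to a final block of $\lambda=n-r(\ell+g)-g$ cells. Since $(r+1)g\le Cn/K$ and $\ell\le n/K$, the total charge equals $Q$ if the final block carries

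$$
Q_{\rm f}=\delta\lambda+R,\qquad |R|\le C_1kn/K,
$$

where $C_1$ is independent of $r$. Choose the largest $r$ for which $\lambda\ge2C_1kn/K$. Then $|Q_{\rm f}|\le\lambda\le Ckn/K$.

By (11), the final block has a state of this charge with energy at most $C\eta_kn$. Lemma 2 now gives the upper bound. ∎

### D. Removal of the cutoff

The next lemma is the central estimate. It shows that charge fluctuations at large scales contribute very little energy. The idea is that one energy increment, from $H_{k-1}$ to $H_k$, controls many subsequent increments through (5).

**Lemma 5.** There are a bounded function $\varepsilon$ on $[-1/4,1/4]$ and a constant $0<\gamma\le1/2$ such that, uniformly on this interval,

$$
\big|e_k(\delta)-\varepsilon(\delta)-\delta^2k\ln2\big|\le Ce^{-\gamma\sqrt k}.\tag{16}
$$

*Proof.* Fix $\delta$ and put $f_k=e_k(\delta)-\delta^2k\ln2$. For $k'>k$, (6) gives

$$
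H_{k'}-H_k\ge\frac{(k'-k)\,Q^2\ln2}{n+2b+2^{k'}} .
$$

Take $Q=\lfloor\delta n\rfloor$, apply Lemma 4 at both scales, and let $n\to\infty$. This yields

$$
f_{k'}\ge f_k-C\eta_k.\tag{17}
$$

For a bound in the other direction, join $r$ blocks of $K\ell$ cells. Put $P=K\ell+g$ and $n=rP$. Place block $i$ in a ground state of $H_k$ with charge

$$
Q_i=Zg+\lfloor i\delta P\rfloor-\lfloor(i-1)\delta P\rfloor .
$$

The total charge is $\lfloor\delta n\rfloor$, and each block has charge density $\delta+O(K^{-2})$. Lemmas 2 and 4 give

$$
\langle H_k\rangle\le n[e_k(\delta)+C\eta_k].
$$

Lemma 4, applied to the whole chain at scale $k-1$, gives $\langle H_{k-1}\rangle\ge n[e_{k-1}(\delta)-C\eta_k]$. Subtracting, we obtain

$$
\langle D_k\rangle\le n\,[f_k-f_{k-1}+\delta^2\ln2+C\eta_k].\tag{18}
$$

In this state each block has a definite charge and $O(P)$ particles. Hence every interval satisfies $Q(I)=\delta\,|I\cap[0,n]|+O(P)$. For $s\ge P$ it follows that

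$$
G_s\le(n+2b+s)(\delta^2+CP/s).\tag{19}
$$

Let $J$ be the least integer with $2^{k+J}\ge KP$, so that $1\le J\le C\sqrt k$. Take $k'>k+J$. Bound $D_{k+1},\dots,D_{k+J}$ by $D_k$, and use (19) at the remaining scales:

$$
\langle H_{k'}\rangle\le\langle H_k\rangle+J\langle D_k\rangle+(n+2b+2^{k'})\big[\delta^2(k'-k-J)\ln2+C/K\big].
$$

Insert (18), apply Lemma 4 at scale $k'$, and let $r\to\infty$. The terms in $\delta^2$ cancel, leaving

$$
f_{k'}\le f_k+J(f_k-f_{k-1})+CJ\eta_k.\tag{20}
$$

With one fixed value of $k$, (17) and (20) show that the sequence $f_{k'}$ is bounded uniformly in $\delta$. By (17), its lower limit is at least its upper limit. It therefore converges, and we call the limit $\varepsilon(\delta)$.

Put $u_k=\varepsilon(\delta)-f_k$. Letting $k'\to\infty$ in (17) and (20) gives

$$
-C\eta_k\le u_k\le\frac{J}{J+1}u_{k-1}+C\eta_k .
$$

Thus, for some fixed $0<c_1\le1$,

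$$
(u_k)_+\le(1-c_1/\sqrt k)(u_{k-1})_++C\eta_k .
$$

Take $\gamma=c_1/2$. Since $\sqrt k-\sqrt{k-1}\le1/\sqrt k$,

$$
(1-c_1/\sqrt k)\,e^{-\gamma\sqrt{k-1}}\le e^{-\gamma/\sqrt k}e^{-\gamma\sqrt k}.
$$

Moreover $\eta_k\le C(1-e^{-\gamma/\sqrt k})e^{-\gamma\sqrt k}$. Induction with a sufficiently large constant gives $(u_k)_+\le Ce^{-\gamma\sqrt k}$. ∎

We now return to the full Hamiltonian. For large $n$, let $k$ be the largest integer with $4K^3m\le n$, and put

$$
\Lambda=\ln m=\ln n+O(\sqrt{\ln n}),\qquad\xi=e^{-\gamma\sqrt{\ln n}} .
$$

Since $k/\ln n\to1/\ln2>1$, both $\eta_k$ and $\sqrt k\,e^{-\gamma\sqrt k}$ are $O(\xi)$. This choice of $k$ is kept for the rest of the paper.

**Lemma 6 (states with a prescribed charge profile).** Let $\rho$ be Lipschitz on $[0,n]$, with $|\rho|\le1/5$, $|\rho'|\le1/n$ and $Q=\int_0^n\rho\,dz$ an integer. Suppose $|v|\le k$ and $|v'|\le k/n$. Then some state of charge $Q$ satisfies

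$$
\langle H-V(v)\rangle\le\int_0^n\big[e_k(\rho)-v\rho+C\sqrt k\,\rho^2\big]dz+C\xi n.\tag{21}
$$

*Proof.* Divide $[0,n]$ at integers $0=n_0<\dots<n_K=n$ into segments whose lengths differ by at most one. Each segment consists of a block of $\ell_i\ge K\ell$ cells followed by a spacer.

Give segment $i$ the net charge $\lfloor\int_0^{n_i}\rho\rfloor-\lfloor\int_0^{n_{i-1}}\rho\rfloor$. Put its block in the corresponding ground state $\psi_i$ of $H_k$. The charge density $\delta_i$ of the block differs from $\rho(z)$ by $O(1/K)$ throughout the segment, and $v$ varies there by $O(k/K)$. Lemmas 2 and 4, with the slope bound on $e_k$, give

$$
\langle H_k-V(v)\rangle\le\int_0^n[e_k(\rho)-v\rho]\,dz+C\eta_kn .
$$

It remains to bound $\sum_{j>k}D_j$. For a single block, Lemmas 4 and 5 imply

$$
\langle D_k\rangle_{\psi_i}\le\mathcal E_k(\ell_i,\delta_i\ell_i)-\mathcal E_{k-1}(\ell_i,\delta_i\ell_i)\le\ell_i\big(\delta_i^2\ln2+Ce^{-\gamma\sqrt k}\big).
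$$

A window of length at most $m$ meets the tube of at most one block. The spacer nuclei alone have $G_s\le CKg$ for $s\ge1$. Separating these two contributions with $(x+y)^2\le2x^2+2y^2$ gives

$$
\langle D_k\rangle\le2\sum_i\langle D_k\rangle_{\psi_i}+CKg\le C\int_0^n\rho^2dz+Cne^{-\gamma\sqrt k}.
$$

There are $O(\sqrt k)$ dyadic scales between $m$ and $Kn$. By (5), each contributes at most $\langle D_k\rangle$. By (6), all scales above $Kn$ together contribute at most $Cn/K$. Adding these bounds proves (21). ∎

## III. Results and discussion

### A. Charging energy and the bulk gap

**Theorem 1.** Uniformly for $\delta=Q/n$ with $|\delta|\le1/5$,

$$
\frac{E_n(Q,0)}{n}=\varepsilon(\delta)+\frac{\delta^2}{a}\big[\ln n+O(\sqrt{\ln n})\big]+O\big(e^{-\gamma\sqrt{\ln n}}\big).\tag{22}
$$

The function $\varepsilon$ has finite one-sided derivatives $\mu_-\le\mu_+$ at zero. With $Q_n=\lfloor n/\ln^2n\rfloor$,

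$$
\Delta:=\mu_+-\mu_-=\lim_{n\to\infty}\frac{E_n(Q_n,0)+E_n(-Q_n,0)-2E_n(0,0)}{Q_n}.\tag{23}
$$

Thus $\Delta$ is the bulk ionization energy minus the bulk electron affinity. It is measured with carriers that are numerous enough to make end effects negligible, and dilute enough to make their macroscopic repulsion negligible.

*Proof.* The lower bound in (22) follows from $H\ge H_k$ and Lemmas 4 and 5. The upper bound follows from Lemmas 5 and 6, with $\rho=\delta$ and $v=0$.

The function $\varepsilon$ need not be convex, so its derivatives require an argument. For small $t>0$, apply (16) at the scale index $j=\lceil(3\gamma^{-1}\ln t)^2\rceil$. Then $\varepsilon(x)+x^2j\ln2$ lies within $Ct^3$ of a convex function.

Let $\sigma(x)=[\varepsilon(x)-\varepsilon(0)]/x$. The difference quotients of a convex function are nondecreasing, so

$$
\sigma(x)\le\sigma(x')+Ct\ln^2t\qquad\text{if }x<x'\text{ and }|x|,|x'|\in[t/2,t].\tag{24}
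$$

Summing (24) over dyadic intervals gives $\sigma(x)\le\sigma(t)+Ct\ln^2t$ for all $0<x\le t$. Hence the upper limit of $\sigma$ at $0^+$ does not exceed its lower limit. So $\sigma(x)$ has a limit $\mu_+\in[-\infty,\infty)$ as $x\downarrow0$.

In the same way it has a limit $\mu_-\in(-\infty,\infty]$ as $x\uparrow0$. Taking $x=-t$ and $x'=t$ in (24) gives $\mu_-\le\mu_+$, so both limits are finite.

Finally, insert $Q=0$ and $Q=\pm Q_n$ into (22). For $\delta=\pm Q_n/n$ we have $\delta\ln n\to0$ and $\xi/\delta\to0$. This proves (23). ∎

Put $\bar\mu=(\mu_++\mu_-)/2$. Theorem 1 lets us write

$$
\varepsilon(\delta)=\varepsilon(0)+\bar\mu\delta+\big[\tfrac12\Delta+\theta(\delta)\big]|\delta|,\tag{25}
$$

where $\theta$ is bounded, $\theta(0)=0$, and $\theta(\delta)\to0$ as $\delta\to0$.

### B. Polarizability of a long chain

**Theorem 2.** Let $\phi=FL$ be the voltage drop along the chain, and let $n\to\infty$.

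(a) For any fixed $\phi_0>0$, uniformly for $\phi_0\le\phi\le(\ln n)/(4a)$,

$$
\alpha_n(F)=\frac{L^3}{24\ln n}\left[\Big(1-\frac\Delta\phi\Big)_+^3+o(1)\right].\tag{26}
$$

(b) For fixed $0<\phi<\Delta$,

$$
0\le\alpha_n(F)\le CL^3e^{-\gamma\sqrt{\ln n}} .
$$

(c) Fix $\phi>0$ and a bounded Lipschitz function $h$. For any choice of neutral ground states in the field,

$$
\frac{\ln n}{L}\Big\langle\sum_iq_i\,h\Big(\frac{z_i}{L}-\frac12\Big)\Big\rangle\longrightarrow
\frac12\int_{-1/2}^{1/2}h(x)\,\mathrm{sgn}(x)\Big(\phi|x|-\frac\Delta2\Big)_+dx.\tag{27}
$$

*Proof.* Write $x=z/n-1/2$ and $v=\phi x$. Define

$$
\delta_*=\frac{\phi/2+\|\theta\|_\infty+2}{\Lambda},\qquad
\omega=\delta_*\sup_{|\delta|\le\delta_*}|\theta(\delta)|+\xi .
$$

For large $n$ we have $\delta_*\le1/5$ and $\delta_*\le C\phi/\Lambda$.

We claim that $\omega=o(\phi^2/\Lambda)$ uniformly. The term $\xi$ is negligible, and the first term divided by $\phi^2/\Lambda$ is at most $C\phi^{-1}\sup_{|\delta|\le\delta_*}|\theta|$. If $\phi\le\sqrt\Lambda$, the supremum tends to zero. If $\phi>\sqrt\Lambda$, the factor $\phi^{-1}$ does.

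By (16) and (25), for $|\delta|\le\delta_*$,

$$
e_k(\delta)=\varepsilon(0)+\bar\mu\delta+\tfrac12\Delta|\delta|+\Lambda\delta^2+O(\omega).\tag{28}
$$

*Lower bound on the energy.* Let $|u|\le\phi/2+1$, and consider the convex function $e_k(\delta)-(\bar\mu+u)\delta$. By (16) and (25), its values at $\pm\delta_*$ are at least $\varepsilon(0)+\delta_*-C\xi$. Its value at zero is at most $\varepsilon(0)+C\xi$. Since $\xi/\delta_*\to0$, its global minimum lies in $[-\delta_*,\delta_*]$. Equation (28) then gives

$$
p_k(\bar\mu+u)\ge\varepsilon(0)-\frac{(|u|-\Delta/2)_+^2}{4\Lambda}-C\omega.\tag{29}
$$

Apply Lemma 3 to the potential $\bar\mu+v$, and use $H\ge H_k$. The constant $\bar\mu$ does not affect a neutral state. Therefore

$$
E_n(0,F)\ge n\varepsilon(0)-\frac n\Lambda I(\phi)-Cn\omega,\tag{30}
$$

where

$$
I(\phi)=\frac14\int_{-1/2}^{1/2}\Big(\phi|x|-\frac\Delta2\Big)_+^2dx=\frac{(\phi-\Delta)_+^3}{48\phi}.
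$$

*Upper bound on the energy.* In Lemma 6 choose

$$
\rho=\frac{\mathrm{sgn}(x)}{2\Lambda}\Big(\phi|x|-\frac\Delta2\Big)_+ .
$$

This profile has zero integral, and it satisfies $|\rho|\le\delta_*$ and $|d\rho/dz|\le1/n$. Equations (21) and (28) give

$$
E_n(0,F)\le n\varepsilon(0)-\frac n\Lambda I(\phi)+Cn\omega+Cn\frac{\sqrt k\,\phi^2}{\Lambda^2}.\tag{31}
$$

Both error terms are $o(n\phi^2/\Lambda)$, uniformly in $\phi$.

*Part (a).* Reversing the signs of $v$ and $\rho$ gives (30) and (31) for the field $-F$. By (22), $E_n(0,0)=n\varepsilon(0)+O(n\xi)$. Substituting in (3) with $F=\phi/n$, we find

$$
\alpha_n(F)=\frac{n^3}{\Lambda}\left[\frac{2I(\phi)}{\phi^2}+o(1)\right].
$$

Since $\Lambda/\ln n\to1$, this is (26).

*Part (b).* For fixed $\phi<\Delta$ and large $n$, we have $|\theta|\le(\Delta-\phi)/2$ on $[-\delta_*,\delta_*]$. Equations (16) and (25) then improve (29) to

$$
p_k(\bar\mu+u)\ge\varepsilon(0)-C\xi\qquad(|u|\le\phi/2).
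$$

Lemma 3 gives $E_n(0,\pm F)\ge n\varepsilon(0)-Cn\xi$, and (3) gives the claim.

*Part (c).* Let $X_n=(\Lambda/n)\langle\sum_iq_ih(z_i/n-1/2)\rangle$ in the chosen ground state. Fix $t$ with $|t|\,\|h\|_\infty\le1$. Apply Lemma 3 and (29) to this same state, with the potential $\bar\mu+v+th$. Comparison with (31) yields

$$
tX_n\le\frac14\int_{-1/2}^{1/2}\Big[\big(|\phi x+th(x)|-\tfrac12\Delta\big)_+^2-\big(\phi|x|-\tfrac12\Delta\big)_+^2\Big]dx+o(1).
$$

Let $n\to\infty$, divide by $t$, and let $t\to0$ from each side. The upper and lower limits of $X_n$ both equal the right side of (27). ∎

The profile in (27) is the large-logarithm limit of the semiclassical profile of Ref. [6]. Here it holds for the exact ground state, and the one-electron gap is replaced by the many-body gap (23).

Two further consequences follow.

First, the transverse dipole operator is bounded by $Cn$. The transverse analogues of (3) are therefore $O(n/F)=O(n^2)$ in the range of part (a). If there are $\nu$ atoms per cell, the directional average per atom, which is the quantity emphasized in Ref. [1], obeys

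$$
\frac{\alpha_{\rm av}}{\nu n}=\frac{a^3n^2}{72\,\nu\ln n}\left[\Big(1-\frac{\Delta}{FL}\Big)_+^3+o(1)\right].\tag{32}
$$

Second, the numerator of (3) is convex in $F$ and vanishes at zero. Hence $F\alpha_n(F)$ is nondecreasing. Comparing any fixed $F>0$ with the smaller field $(\ln n)/(4aL)$ in (26) gives

$$
\frac{\alpha_n(F)}{n}\ge\frac{L}{96F}\,[1+o(1)].\tag{33}
$$

### C. Linear carbon chains

A uniform carbon chain has $\nu=1$ and $Z=6$. A chain with alternating bonds has $\nu=2$ and $Z=12$. Both theorems apply for any bond lengths. They include the core, $\sigma$ and $\pi$ electrons, and they make no assumption about the spin of the ground state.

Equation (32) continues the size dependence of Ref. [1] to arbitrarily long chains. If $\Delta=0$, the leading polarizability is independent of the field throughout the stated range, and the polarizability per atom grows as $n^2/\ln n$. If $\Delta>0$, this growth begins exactly at $FL=\Delta$, with a cubic onset. Below that voltage, part (b) shows that the response is smaller by more than any power of $\ln n$.

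Equation (33) shows that ground-state calculations with a fixed field step cannot converge to a bulk polarizability per atom, however accurately correlation is treated. The step must decrease with the length.

For orientation, at $F=0.001$ a.u. the length $\Delta/F$ is about 37 bohr, or 15 carbon atoms, per electronvolt of gap. This conversion is only indicative, because the theorem is asymptotic. It does not call into question the short-chain values of Ref. [1].

### D. Ladder-like boron chains

A periodic zigzag ladder B$_{2n}$ has $\nu=2$ and $Z=10$. Our $z$ axis is the $x$ axis used for these clusters in Ref. [1]. A periodic distortion of the ladder only enlarges the cell.

The proof uses neither a bipartite lattice nor a half-filled $\pi$ band. It therefore covers these electron-deficient ladders without change.

The theorem also gives a direct comparison of the two materials. Take a carbon chain and a boron ladder of equal length, at a common voltage above both gaps. The ratio of their averaged polarizabilities tends to

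$$
\frac{\alpha_{\rm av}^{\rm B}}{\alpha_{\rm av}^{\rm C}}\longrightarrow\left(\frac{\phi-\Delta_{\rm B}}{\phi-\Delta_{\rm C}}\right)^3 .
$$

The number of $\pi$ electrons and the width of the ladder affect this limit only through the gaps.

## IV. Conclusions and future directions

We have derived the long-chain finite-field polarizability and the induced charge profile from the exact many-electron Hamiltonian of a confined periodic chain. The result applies to both families studied in Ref. [1], and it requires no assumption about their spectra. It shows that the electrostatic picture of Ref. [6] is exact at leading order in the presence of all electron correlations, provided the gap is defined by (23).

The result has three limits. We have not computed $\Delta$ for carbon or boron, or decided whether it is positive, and its value may depend on the tube. We have not evaluated the error constants, so the theorems give no numerical correction to the tables for small clusters. Finally, we have not treated the limit $F\to0$ taken before $n\to\infty$. In particular, part (b) does not prove that the zero-field polarizability per atom of an insulating chain saturates.

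That question would require control of neutral excitations as well as charged ones. Other natural extensions are to remove the transverse wall below the emission threshold and to let the nuclei relax in the field.
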